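# Tangent cones of symplectic mean curvature flow: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Li stated that a tangent cone at the first singular time of a symplectic mean curvature flow is a finite union of more than one plane, and that these planes are complex in a complex structure on ℝ⁴. We give a short proof that the cone is a sum of planes of total multiplicity at least two, each complex for an orthogonal complex structure. A linear ODE on the link replaces the geometric measure theory. We also show that the remaining assertion, that one complex structure serves for all the planes, is false, even for a connected surface in a flat torus.

## 1. Results

Let $(M,\omega)$ be a compact Kähler–Einstein surface. Let $F:\Sigma\times[0,T)\to M$ be a mean curvature flow of closed oriented immersed surfaces $\Sigma_t$, with first singular time $T<\infty$. The Kähler angle is defined by $\omega|_{\Sigma_t}=\cos\alpha\,d\mu$, and $\Sigma_t$ is *symplectic* if $\cos\alpha>0$. A point $(X_0,T)$ is *singular* if the second fundamental form $A$ is unbounded in each of its spacetime neighbourhoods.

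Embed $M$ isometrically in $\mathbb R^N$ with $X_0=0$. Given $\lambda_k\to\infty$, put
$$\Sigma^k_s=\lambda_k\,\Sigma_{T+s/\lambda_k^2}\qquad(s<0).$$
Let $\mu^k_s$ be the area measure of $\Sigma^k_s$, counted with multiplicity. A *tangent cone* is a limit of these measures. Rescaling in normal coordinates gives the same limits.

This definition covers both kinds of tangent cone in [CL2]. Indeed, the time-dependent rescaling $\Sigma_{t_k}/\sqrt{2(T-t_k)}$ equals $\Sigma^k_{-1/2}$ when $\lambda_k=(2(T-t_k))^{-1/2}$.

**Theorem 1.** *Suppose that $\Sigma_0$ is symplectic and $(X_0,T)$ is singular. Every sequence $\lambda_k\to\infty$ has a subsequence such that, for all $s<0$,*
$$\mu^k_s\ \rightharpoonup\ \sum_{j=1}^n m_j\,\mathcal H^2|_{P_j},\qquad m_j\in\mathbb Z_{>0},\qquad \sum_j m_j\ge2 .$$
*The $P_j$ are 2-planes through the origin of $T_{X_0}M=\mathbb R^4$, and the limit does not depend on $s$. Each $P_j$ is symplectic, and is a complex line for an orthogonal complex structure $J_j$ inducing the orientation of $M$.*

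**Theorem 2.** *There is such a flow, with $M$ a flat torus and $\Sigma$ connected of genus two, which has a singular point where every tangent cone contains two planes meeting exactly in a line. No complex structure on $\mathbb R^4$, orthogonal or not, makes both planes complex.*

### Relation to the statement of Chen and Li

Theorem 1.2 of [CL2] says that the cone "consists of a finite union of more than one 2-planes in $\mathbb R^4$ which are complex in a complex structure on $\mathbb R^4$". The surfaces there are immersed, and the planes are counted with multiplicity (see [CL2, Theorem 4.3]).

If the complex structure may depend on the plane, Theorem 1 is that statement in full. The argument in [CL2] asserts a single structure for all the planes. **We do not prove that assertion, because Theorem 2 disproves it.** Theorem 1 retains all the hypotheses and every other conclusion.

### Previous work

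Chen–Tian [CT], Chen–Li [CL1] and Wang [Wa] showed that the flow preserves the symplectic condition. The last two papers excluded Type I singularities by inserting a function of $\cos\alpha$ into Huisken's formula. Step 1 below uses their idea, and Steps 2 and 4 follow [CL2]. Passing to a good time slice is a device used by Ilmanen [I] and Neves [N].

To identify the limit, [CL2] uses Preiss's rectifiability theorem, Allard's compactness theorem, the isoperimetric inequality for submanifolds, and the Harvey–Shiffman theorem. Han–Li–Sun [HLS] prove flatness of tangent cones for a related flow.

For zero-Maslov Lagrangian flows, Neves [N, Theorem A] decomposed the limit into special Lagrangian cones, using Allard's theorem and level sets of the Lagrangian angle. He also observed that the constancy argument in the Lagrangian companion paper [CL3] overlooks the lack of a uniform Poincaré inequality. The same step occurs in [CL2, §4]. For rational almost calibrated Lagrangians, Neves proved constancy on connected components of the rescaled surfaces in a ball [N, Theorem B].

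Neves constructed equivariant neck pinches in $\mathbb C^2$, and our neck is modelled on his. Székelyhidi [Sz] obtained the first finite-time singularities of almost calibrated Lagrangians in a compact Calabi–Yau surface.

### What is new

Lemma 3 below gives flatness, finiteness and integrality of the limit at once, by calculus on smooth surfaces. It replaces all four of the tools just listed from [CL2]. We use no varifolds, currents or classification of minimal cones.

Theorem 2 shows that the constancy step cannot be repaired under the original hypotheses. I know of no earlier counterexample. Its proof, in Section 3, is not needed for Theorem 1.

## 2. Proof of Theorem 1

### 2.1 A lemma on surfaces in a ball

For a surface in $\mathbb R^N$, write $x=x^\top+x^\perp$ for the position vector and $\vec H$ for the Euclidean mean curvature vector. Our surfaces are oriented. Each carries a smooth field $J$ of skew $N\times N$ matrices, of operator norm at most one, which rotates each tangent plane by $+\pi/2$. Put
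$$e=|dJ|+|\vec H|+|x^\perp| .$$

**Lemma 3.** *Let $S_k$ be compact surfaces of this kind, immersed in the closed unit ball $B$ and meeting $\partial B$ transversally along $\partial S_k$. Suppose that the lengths of $\partial S_k$ are bounded and that*
$$\int_{S_k}e+\int_{\partial S_k}e\to0 .$$
*Then a subsequence of the area measures converges to a finite, possibly empty, sum $\sum m_j\mathcal H^2|_{P_j\cap B}$. The $m_j$ are positive integers, and each $P_j$ is a linear subspace which is a limit of oriented tangent planes of the $S_k$.*

*Proof.* **The boundary converges to great circles.** Choose positive $\varepsilon_k\to0$ with $\int_{\partial S_k}e\le\varepsilon_k^2$. Call a boundary component $\gamma$ of length $\ell$ *good* if $\int_\gamma e\le\varepsilon_k\ell$. The other components have total length at most $\varepsilon_k$.

The outward conormal is $\nu=x^\top/|x^\top|$. Since $|x|=1$ on the boundary, $|\nu-x|\le2|x^\perp|$. Parametrize a good component by arclength, so that $\gamma'=J\nu$, starting at a point where $e\le\varepsilon_k$. Let $J_0,\nu_0$ be the values at that point. Then
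$$\gamma'-J_0\gamma=(J-J_0)\nu+J_0(\nu-\gamma),$$
and hence
$$\int_0^\ell|\gamma'-J_0\gamma|\le\ell\int_\gamma|dJ|+2\int_\gamma|x^\perp|\le C\varepsilon_k\ell. \tag{1}$$

Compare $\gamma$ with $c(\tau)=\nu_0\cos\tau+J_0\nu_0\sin\tau$. This is the unit circle in the tangent plane at the starting point, and it solves $c'=J_0c$. Put $h=\gamma-c$, so that $|h(0)|\le2\varepsilon_k$. Because $J_0$ is skew,
$$|h|'\le|h'-J_0h|=|\gamma'-J_0\gamma| .$$
Thus (1) gives first $\sup|h|\le C\varepsilon_k$, and then $\int_0^\ell|h'|\le C\varepsilon_k\ell$. Since $\gamma$ is closed,
$$2|\sin(\ell/2)|=|c(\ell)-c(0)|=|h(\ell)-h(0)|\le C\varepsilon_k\ell .$$

The function $\sin(\ell/2)/\ell$ extends continuously to $[0,\infty)$ and vanishes there only at the *positive* multiples of $2\pi$. As $\ell$ is bounded, it lies within $o(1)$ of such a multiple. In particular the number of good components is bounded.

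Pass to a subsequence along which this number is constant, the lengths tend to $2\pi m_j$, and the initial data $(\nu_0,J_0)$ converge. Let $P_j$ be the limiting tangent planes. Since $\sup|h|\to0$, the length measure of $\partial S_k$ converges to $\sum m_j\mathcal H^1|_{P_j\cap\partial B}$.

**The boundary determines the interior.** Given a smooth function $\phi$ on $B$, set
$$\psi(x)=\int_0^1\phi(\tau x)\,\tau\,d\tau .$$
Then $2\psi+x\cdot D\psi=\phi$, so $\operatorname{div}_{S_k}(\psi x)=\phi-D\psi\cdot x^\perp$. The divergence theorem gives
$$\int_{S_k}\phi=\int_{\partial S_k}\psi\,|x^\top|+\int_{S_k}\big(D\psi\cdot x^\perp-\psi\,\vec H\cdot x\big).$$
The last integral tends to zero, and $0\le 1-|x^\top|\le e$ on $\partial S_k$. Therefore
$$\int_{S_k}\phi\ \to\ \sum m_j\int_{P_j\cap\partial B}\psi=\sum m_j\int_{P_j\cap B}\phi ,$$
where the equality is integration in polar coordinates. ∎

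### 2.2 Three standard facts

Along $\Sigma_t$, let $J$ be the orthogonal complex structure of $TM$ which induces the orientation of $M$ and rotates $T\Sigma_t$ by $+\pi/2$. Extend it by zero on $(TM)^\perp$. Let $H$ be the mean curvature vector in $M$. Write $|\nabla J|^2=\sum_i\|\nabla_{e_i}J\|^2$, using the connection of $M$, the operator norm and an orthonormal tangent frame $e_1,e_2$.

**(A) The Kähler angle equation** [CT, CL1, Wa]. If $\kappa$ is the Einstein constant of $M$, then
$$(\partial_t-\Delta)\cos\alpha=\big(|\nabla J|^2+\kappa\sin^2\alpha\big)\cos\alpha .$$

**(B) Huisken's formula** [H], in its form for $M\subset\mathbb R^N$ [Wa, Wh]. For $t<t_0$ let
$$\rho=\frac{e^{-|x|^2/4(t_0-t)}}{4\pi(t_0-t)},\qquad Y=\frac{x^\perp}{2(t_0-t)} .$$
The vector $E=\vec H-H$ is normal to $M$ and is bounded in terms of $M$. For smooth $w\ge0$,
$$\begin{aligned}\frac d{dt}\int_{\Sigma_t}w\rho&=\int_{\Sigma_t}\Big[(\partial_t-\Delta)w-w|H+Y|^2-w\,E\cdot(H+Y)\Big]\rho\\&\le\int_{\Sigma_t}\Big[(\partial_t-\Delta)w-\tfrac12w|H+Y|^2+Cw\Big]\rho .\end{aligned}$$
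Taking $w=1$ and $t_0=T$ shows that $\int_{\Sigma_t}\rho$ is bounded and has a limit $\Theta$ as $t\to T$.

**(C) White's regularity theorem** [Wh]. If $\Theta\le1$, then $(X_0,T)$ is not singular.

### 2.3 The proof

**Step 1: integral bounds.** Apply (B) on $[0,t]$ with $w=1$ and $t_0=t+r^2$. This gives
$$\operatorname{Area}(\Sigma_t\cap B_r)\le Cr^2\qquad(r>0,\ T/2\le t<T). \tag{2}$$

By (A) and the maximum principle, $\cos\alpha\ge\delta>0$ on $[0,T)$. So $w=2-\cos\alpha$ satisfies
$$1\le w\le2,\qquad(\partial_t-\Delta)w\le-\delta|\nabla J|^2+|\kappa| .$$
Integrating (B) with this $w$ and with $t_0=T$ gives
$$\int_0^T\!\!\int_{\Sigma_t}\big(|\nabla J|^2+|H+Y|^2\big)\rho<\infty .$$

The symmetry of $A$ gives $\sum_i(\nabla_{e_i}J)e_i=-JH$, so $|H|\le\sqrt2\,|\nabla J|$. Since $M$ is compact, it follows that $|dJ|+|\vec H|\le C(1+|\nabla J|)$. Hence
$$\int_0^T\!\!\int_{\Sigma_t}\Big(|dJ|^2+|\vec H|^2+\frac{|x^\perp|^2}{(T-t)^2}\Big)\rho<\infty .$$
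This integral is invariant under parabolic rescaling, and its tail at $T$ tends to zero. Consequently, for all $a<b<0$ and $R>0$,
$$\int_a^b\!\!\int_{\Sigma^k_s\cap B_R}e^2\,d\mu^k_s\,ds\to0. \tag{3}$$

**Step 2: the limit is static.** By (2), a subsequence satisfies $\mu^k_{-1}\rightharpoonup\mu$ for some Radon measure $\mu$. For $\phi\in C_c^1(\mathbb R^N)$,
$$\frac d{ds}\int\phi\,d\mu^k_s=\int\big(D\phi\cdot H-\phi|H|^2\big)\,d\mu^k_s .$$
Since $|H|\le e$, the bounds (2) and (3) show that $\int\phi\,d\mu^k_s\to\int\phi\,d\mu$, locally uniformly in $s<0$.

**Step 3: the limit is a sum of planes.** Fix $R\ge1$. By (2), (3) and Cauchy–Schwarz, there are $s_k\in[-2,-1]$ and positive $\eta_k\to0$ with
$$\int_{\Sigma^k_{s_k}\cap B_{2R}}e\le\eta_k .$$
The coarea formula and Sard's theorem give regular values $r_k\in[R,2R]$ of $|x|$ such that
$$\int_{\Sigma^k_{s_k}\cap\partial B_{r_k}}(1+e/\eta_k)\le C(R).$$
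Thus Lemma 3 applies to $S_k=r_k^{-1}(\Sigma^k_{s_k}\cap\overline B_{r_k})$.

By Step 2, $\mu^k_{s_k}\rightharpoonup\mu$. Taking a further subsequence along which $r_k$ converges, we find that $\mu=\sum m_j\mathcal H^2|_{P_j}$ in $B_R$. A sum of planes through the origin is determined by its restriction to $B_1$. So the same sum works for every $R$.

Each $P_j$ is a limit of oriented tangent planes at points tending to $X_0$. It therefore lies in $T_{X_0}M$ and has $\cos\alpha\ge\delta$. It is a complex line for the limit $J_j$ of $J$ at those points.

**Step 4: the total multiplicity is at least two.** The bound (2) controls the Gaussian tails, so
$$\Theta=\lim_{k\to\infty}\int\frac{e^{-|x|^2/4}}{4\pi}\,d\mu^k_{-1}=\sum_j m_j .$$
By (C), this integer exceeds one. Theorem 1 is proved. ∎

**Remark.** Suppose the rescaled surfaces do satisfy a uniform Poincaré inequality $\inf_c\int_{B_1}|f-c|\le C\int_{B_R}|\nabla f|$, of the kind needed in [CL2, §4]. Then this proof also gives a single complex structure. To see this, let $\phi$ in Lemma 3 depend smoothly on $J$ as well as on $x$. This adds $O(|dJ|)$ to the divergence, and yields
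$$\int_{S_k}\phi(x,J)\to\sum m_j\int_{P_j\cap B}\phi(x,J_j).$$
The Poincaré inequality makes $J$ subconverge to a constant in $L^1$ on $\Sigma^k_{s_k}\cap B_1$. Hence all the $J_j$ agree.

## 3. Proof of Theorem 2

We first construct a singular flow in $T^2\times\mathbb R^2$. We then choose a compact quotient in which two regular points are identified with a singular point.

Write $z_j=x_j+iy_j$ for the coordinates of $\mathbb C^2$, and put $u=(x_1,y_2)$ and $v=(y_1,x_2)$. Our Kähler form is
$$\omega=\operatorname{Im}(dz_1\wedge dz_2)=du_1\wedge du_2+dv_1\wedge dv_2 .$$
The surfaces will be symplectic for $\omega$ and Lagrangian for the other Kähler form $\sum dx_j\wedge dy_j$. On such a surface,
$$dz_1\wedge dz_2=(\sin\theta+i\cos\theta)\,d\mu,\qquad|\theta|<\pi/2,$$
where $\pi/2-\theta$ is the Lagrangian angle. By Smoczyk [Sm] (see also [N, §2]), the flow preserves the Lagrangian condition, and
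$$H=-i\nabla\theta,\qquad(\partial_t-\Delta)\theta=0. \tag{4}$$
The coordinate functions also solve the heat equation along the flow.

### Step 1: the initial surface

Choose a smooth odd function $g$, of some large period $L$, with $g(s)=s$ on $[-2,2]$ and $-1<g'\le1$. In $W=(\mathbb R^2_u/L\mathbb Z^2)\times\mathbb R^2_v$, consider the two tori
$$S_\pm:\qquad v=\pm\big(\tfrac12g(u_1),\,2g(u_2)\big).$$
Each is a product of a curve in the $z_1$-plane and a curve in the $z_2$-plane, so it is Lagrangian. Each is symplectic, since $\omega$ restricts to $(1+g'(u_1)g'(u_2))\,du_1\wedge du_2$. The two tori meet only where $v=0$.

The tori contain the discs $\{y=\pm x/2,\ |x|\le1\}$. Replace these two discs by the Lagrangian cylinder
$$z=(r+if(r))(\cos a,\sin a),\qquad f(r)=\sqrt{r^2/4+\varepsilon^2\chi(r)},$$
where $|r|\le1$ and $a\in\mathbb R/2\pi\mathbb Z$. Here $\chi$ is a fixed smooth even cutoff, supported in $(-1,1)$, equal to one near zero, and nonincreasing in $|r|$. The result is a smooth immersion $F^\varepsilon_0$ of a connected closed surface $\Sigma$ of genus two.

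On the cylinder,
$$dz_1\wedge dz_2=\big[(r-ff')+i(f+rf')\big]\,dr\wedge da .$$
For small $\varepsilon>0$ and $0\le r\le1$ we have $0\le ff'\le r/4$. Hence $0\le f'\le\frac12$ and $0<f\le\frac12$ there. Since $f$ is even, $f+rf'>0$ on the whole cylinder, so $F_0^\varepsilon$ is symplectic. Moreover
$$\theta\ge\arctan(3r/4)\ge3r/5\qquad(0\le r\le1). \tag{5}$$

Let $F_t^\varepsilon$ be the resulting flow, and let $T$ be its maximal time. Until $T$ has been estimated, we consider only times $t<\min(T,3\varepsilon)$.

### Step 2: control away from $v=0$

As $\varepsilon\to0$, the maps $F^\varepsilon_0$ converge uniformly to a map $F^0_0$ onto $S_+\cup S_-$. The convergence is smooth away from the circle $r=0$. Fix a small $\eta>0$, and let
$$K=\{p\in\Sigma:|v(F^0_0(p))|\ge\eta\}.$$
Near the image of each point of $K$, the initial surface is a single graph, with bounds independent of small $\varepsilon$.

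We use the pseudolocality theorem of Chen and Yin [CY, Theorem 7.5]. It says that if the initial surface is a graph in a small ball $B_d$ centred on it, with $|A|\le1/d$, then $|A|\le C/d$ in $B_{cd}$ for $t\le cd^2$, as long as the flow is smooth. Our flow remains embedded in such small balls for a uniform short time, since by (B) its Gaussian ratios there are less than two.

Thus $|A|\le C$ near $K$. The local derivative estimates [CY, §3] then give $|\nabla^jA|\le C_jt^{-j/2}$. Integrating $\partial_tF=H$ and its first spatial derivative, we obtain
$$\|F^\varepsilon_t-F^\varepsilon_0\|_{C^1(K)}\le C\sqrt\varepsilon, \tag{6}$$
with $C$ independent of $\varepsilon$. If $T<3\varepsilon$, the same bounds show that the flow near $K$ extends smoothly to time $T$.

We take $\eta$ small enough that $K$ contains the circles $r=\pm1$, as well as the point and the circle used in Step 4.

### Step 3: a singularity forms by time $2\varepsilon$

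The initial immersion is equivariant under the three reflections
$$x\mapsto-x,\qquad z_1\mapsto-z_1,\qquad z_2\mapsto-z_2 .$$
They act on the cylinder by $r\mapsto-r$, by $a\mapsto\pi-a$ and by $a\mapsto-a$, respectively. By uniqueness, the flow is equivariant too. Lift the flow of the cylinder to $\mathbb C^2$. The symmetries give three facts at all times.

- On $r=0$ we have $x=0$, $\partial_rF\in\mathbb R^2$ and $\partial_aF\in i\mathbb R^2$. Hence $\theta=0$ there.
- On $a=\pm\pi/2$ we have $y_1=0$.
- At the point $p_0$ with $(r,a)=(0,0)$, the vector $\partial_rF$ is a multiple of $\partial_{x_1}$. The multiple is positive by continuity, since $F$ is an immersion.

We now apply the maximum principle twice.

First consider $y_1$ on $\{|r|\le1,\ |a|\le\pi/2\}$. It is initially nonnegative, and it vanishes on $a=\pm\pi/2$. On the arcs $r=\pm1$ it is $C^1$-close to $\frac12\cos a$ by (6), and it vanishes at their endpoints. So it is nonnegative on these arcs too. Hence
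$$y_1(p_0,t)\ge0 .$$

Next consider $\theta-x_1/2$ on $\{0\le r\le1\}$. By (5) it is initially at least $r/10$. It vanishes on $r=0$, and by (6) it stays positive on $r=1$. So it stays nonnegative, and its inward derivative at $p_0$ is nonnegative. This says that $\langle\nabla\theta,\partial_{x_1}\rangle\ge\frac12$ at $p_0$. By (4),
$$\partial_ty_1(p_0,t)=\langle-i\nabla\theta,\,i\partial_{x_1}\rangle\le-\tfrac12 .$$

Since $y_1(p_0,0)=\varepsilon$, we conclude that $0\le\varepsilon-t/2$ for every $t<\min(T,3\varepsilon)$. Therefore $T\le2\varepsilon$.

On $\Sigma\setminus K$, the maximum principle and (6) give $|v|\le2\eta$. The curvature must blow up at time $T$, and it is bounded on $K$. So there is a singular point $(X_0,T)$ with
$$|v(X_0)|\le2\eta. \tag{7}$$

### Step 4: two tangent planes meeting in a line

Let $g$ attain its maximum $m>0$ at $s_0$, so that $g'(s_0)=0$. On $S_+$, let $p_1$ be the point $u=(s_0,0)$, and let $q(s)$ be the circle $u=(s,s_0)$. Both lie outside the replaced discs.

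At time $T$, the tangent planes at these points are graphs over the $u$-plane of matrices $D(p_1)$ and $D(q(s))$. By (6), as $\varepsilon\to0$,
$$D(q(s))-D(p_1)=\begin{pmatrix}g'(s)/2&0\\0&-2\end{pmatrix}+o(1),$$
uniformly in $s$. This matrix is never zero. Its determinant changes sign, because $g'$ does. So it has rank one at some point $p_2=q(s_1)$. The tangent planes $P_1,P_2$ at $(p_1,T)$ and $(p_2,T)$ therefore meet exactly in a line.

Put $X_i=F_T^\varepsilon(p_i)$ for $i=1,2$. By (6),
$$v(X_1)=(m/2,\,0)+o(1),\qquad v(X_2)=(g(s_1)/2,\,2m)+o(1).$$
Choose first $\eta$ and then $\varepsilon$ small. By (7), the vectors $v(X_1)-v(X_0)$ and $v(X_2)-v(X_0)$ are then linearly independent.

### Step 5: the compact quotient

Lift $X_0,X_1,X_2$ to $\mathbb R^4$. By Step 4, the four vectors
$$L\partial_{u_1},\qquad L\partial_{u_2},\qquad X_1-X_0,\qquad X_2-X_0$$
are linearly independent, so they generate a lattice $\Lambda$. The torus $M=\mathbb R^4/\Lambda$, with its flat metric and the form $\omega$, is a compact Kähler–Einstein surface.

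Compose the flow with the covering $W\to M$. This gives a symplectic mean curvature flow of the connected surface $\Sigma$, with the same first singular time $T$. The points $X_0,X_1,X_2$ have a common image, which is singular at time $T$.

Small discs about $p_1$ and $p_2$ flow smoothly up to time $T$, when both pass through this point. Under any sequence of rescalings they converge to $P_1$ and $P_2$. Every tangent cone at the point therefore contains both planes.

If a complex structure preserved $P_1$ and $P_2$, it would preserve the real line $P_1\cap P_2$. This is impossible, and Theorem 2 is proved. ∎

**Scope of the example.** The two planes come from smooth sheets passing through the singular point, which the hypotheses of [CL2] allow. The example is consistent with [N, Theorem B], which concerns one connected component of the rescaled surface in a ball. We do not address whether a single complex structure suffices for such a component of a general symplectic flow.

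## References

[CL1] J. Chen and J. Li, *Mean curvature flow of surface in 4-manifolds*, Adv. Math. 163 (2001), 287–309.

[CL2] J. Chen and J. Li, *Singularities of codimension two mean curvature flow of symplectic surfaces*, arXiv:math/0208227.

[CL3] J. Chen and J. Li, *Singularity of mean curvature flow of Lagrangian submanifolds*, Invent. Math. 156 (2004), 25–51.

[CT] J. Chen and G. Tian, *Moving symplectic curves in Kähler–Einstein surfaces*, Acta Math. Sin. (Engl. Ser.) 16 (2000), 541–548.

[CY] B.-L. Chen and L. Yin, *Uniqueness and pseudolocality theorems of the mean curvature flow*, Comm. Anal. Geom. 15 (2007), 435–490.

[H] G. Huisken, *Asymptotic behavior for singularities of the mean curvature flow*, J. Differential Geom. 31 (1990), 285–299.

[HLS] X. Han, J. Li and J. Sun, *Gradient flow for β-symplectic critical surfaces*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 41 (2024), 1083–1116.

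[I] T. Ilmanen, *Singularities of mean curvature flow of surfaces*, preprint (1995), arXiv:2601.21133.

[N] A. Neves, *Singularities of Lagrangian mean curvature flow: zero-Maslov class case*, Invent. Math. 168 (2007), 449–484.

[Sm] K. Smoczyk, *A canonical way to deform a Lagrangian submanifold*, arXiv:dg-ga/9605005.

[Sz] G. Székelyhidi, *Generic neck pinch singularities along 2D Lagrangian mean curvature flow*, arXiv:2602.15771.

[Wa] M.-T. Wang, *Mean curvature flow of surfaces in Einstein four-manifolds*, J. Differential Geom. 57 (2001), 301–338.

[Wh] B. White, *A local regularity theorem for mean curvature flow*, Ann. of Math. 161 (2005), 1487–1519.
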